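\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Oh}{\mathscr O}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tunneling with a complex coupling]{Semiclassical tunneling with a complex coupling in any dimension: asymptotics and collapse of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

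\begin{document}

\begin{abstract}
We study $-h^2\Delta+e^{i\alpha}V$ on $\R^d$, where $\alpha\in(-\pi,\pi)$ and $V\ge0$ is a smooth symmetric double well. We prove a tunneling formula to all orders, in every dimension and with no assumption on the minimal Agmon geodesics. It extends the one-dimensional, one-term formula of Averseng, Frantz, H\'erau and Raymond. For analytic $V$, the gap between the two lowest eigenvalues has a non-zero equivalent for every $\alpha$. For smooth $V$, it has the expected exponential rate for all $\alpha$ outside a set of Hausdorff dimension zero. This set cannot be removed: for $d\ge2$ and any $\alpha\ne0$, there is a smooth potential whose gap vanishes exactly along a sequence $h\to0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

For a real symmetric double well in $\R^d$, the splitting of the two lowest eigenvalues of $-h^2\Delta+V$ is governed by the Agmon distance $S$ between the wells. Simon \cite{Si84} proved that its logarithm is equivalent to $-S/h$, and Helffer and Sj\"ostrand \cite{HS84} found its prefactor. Averseng, Frantz, H\'erau and Raymond \cite{AFHR} considered the non-selfadjoint operator
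\[
\mathscr L(h)=-h^2\Delta+e^{i\alpha}V,\qquad \alpha\in(-\pi,\pi),
\]
when $d=1$. They showed that its two eigenvalues of smallest modulus differ by
\[
(\mathsf A+o(1))\,h^{1/2}\exp(-e^{i\alpha/2}S/h),\qquad \mathsf A\ne0.
\]
In particular, the oscillations of the eigenfunctions cause no destructive interference.

On the line, only one path joins the wells. Does the formula extend to $d\ge2$? Does the absence of interference persist? We answer both questions under the following assumption, which for $d=1$ is that of \cite{AFHR}.

\smallskip
\noindent\textbf{(H)} \emph{The potential $V\in C^\infty(\R^d,\R_+)$ satisfies $\liminf_{|x|\to\infty}V>0$ and $V\circ\sigma=V$ for an orthogonal involution $\sigma$. It vanishes at exactly two points $x_\ell$ and $x_r=\sigma x_\ell$, which are non-degenerate minima.}
\smallskip

The operator $\mathscr L(h)$ is defined through its quadratic form, and parity refers to $\sigma$. Let $\omega_1^2,\dots,\omega_d^2$, with $\omega_j>0$, be the eigenvalues of $\frac12\operatorname{Hess}V(x_\ell)$. The harmonic levels are $e_\beta=\sum_j(2\beta_j+1)\omega_j$, $\beta\in\N^d$. We call $\beta$ \emph{simple} if $e_\gamma\neq e_\beta$ for all $\gamma\ne\beta$. Thus $\beta=0$ is always simple, and every $\beta$ is simple when $d=1$.

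Let $\varphi_\ell,\varphi_r$ be the distances to $x_\ell,x_r$ in the metric $V\,dx^2$, and set
\[
S=\varphi_\ell(x_r),\qquad F=\varphi_\ell+\varphi_r-S\ge0,\qquad G=\{F=0\},\qquad \Sigma=\{\varphi_\ell=\varphi_r\}.
\]
The compact set $G$ is the union of the minimal geodesics between the wells. We shall see that, near $G\cap\Sigma$, the function $F$ is smooth and $\Sigma$ is a smooth hypersurface. Its surface measure is denoted by $d\nu$ (a Dirac mass if $d=1$). Finally, we put
\[
\hbar=he^{-i\alpha/2},\qquad\text{so that}\qquad \mathscr L(h)=e^{i\alpha}(-\hbar^2\Delta+V).
\]

\begin{theorem}[Tunneling formula]\label{thm:formula}
Assume {\rm(H)} and let $\beta$ be simple. There are $\delta>0$ and real smooth functions $b_j$, compactly supported in the smooth part of $\Sigma$ and independent of $\alpha$, such that the following holds, locally uniformly in $\alpha\in(-\pi,\pi)$.

For $h$ small, the spectrum of $\mathscr L(h)$ in $D(e^{i\alpha}\hbar e_\beta,\delta h)$ consists of two eigenvalues $\mu_\beta^+$ and $\mu_\beta^-$, counted with algebraic multiplicity, with an even and an odd eigenfunction respectively. For every $N$,
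\begin{equation}\label{eq:formula}
\mu_\beta^--\mu_\beta^+=e^{i\alpha}\hbar^{1-\frac d2-|\beta|}e^{-S/\hbar}\Big(\sum_{j<N}\hbar^j\int_\Sigma e^{-F/\hbar}\,b_j\,d\nu+\Oh(h^N)\Big).
\end{equation}
The function $b_0$ is given by \eqref{eq:b0}. For $\beta=0$ it is non-negative, and positive on $G\cap\Sigma$. The eigenvalues $\mu_0^\pm$ are those of smallest modulus, and their distance to the rest of the spectrum is at least $ch$.
\end{theorem}

\begin{corollary}[All doublets on the line]\label{cor:1d}
Let $d=1$, $x_\ell<0$, $\omega=\sqrt{V''(x_\ell)/2}$ and $n\in\N$. There is a complete asymptotic expansion
\[
\mu_n^--\mu_n^+\sim e^{i\alpha}\hbar^{\frac12-n}e^{-S/\hbar}\sum_{j\ge0}A_{n,j}\hbar^j,
\]
where the $A_{n,j}$ are real and independent of $\alpha$, and
\[
A_{n,0}=\frac4{n!}\sqrt{\frac{\omega V(0)}\pi}\Big(\frac{2V(0)}\omega\Big)^n\exp\Big(-(2n+1)\int_{x_\ell}^0\frac{(\sqrt V)'-\omega}{\sqrt V}\,dx\Big).
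\]
\end{corollary}

We now write $\gap_\alpha(h)=\mu_0^--\mu_0^+$. The next three theorems describe when cancellations can occur in \eqref{eq:formula}.

\begin{theorem}[Absence of collapse]\label{thm:nocollapse}
Assume {\rm(H)} and let $\alpha\in(-\pi,\pi)$.
\begin{enumerate}[\rm(i)]
\item Suppose that the selfadjoint prefactor $\mathsf P(h)=e^{S/h}\gap_0(h)$ is regularly varying: for some $p\in\R$ and all $t>0$, $\mathsf P(th)/\mathsf P(h)\to t^p$ as $h\to0$. Then
\[
\gap_\alpha(h)=(1+o(1))\,e^{i\alpha(1-p/2)}\,\mathsf P(h)\,e^{-S/\hbar}.
\]
\item Suppose that $V$ is real-analytic near $G$. Then there are $\mathsf A>0$, a rational $p\in[1-\frac d2,\frac12]$ and $m\in\N$, all independent of $\alpha$, such that
\[
\gap_\alpha(h)=(\mathsf A+o(1))\,e^{i\alpha}\hbar^p\,|\log h|^m\,e^{-S/\hbar}.
\]
\item Suppose that $G\cap\Sigma$ is a submanifold of dimension $k\geq0$, and that the Hessian of $F|_\Sigma$ is non-degenerate transversally to it. Then there is a complete expansion
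\[
\gap_\alpha(h)\sim e^{i\alpha}\hbar^{\frac{1-k}2}e^{-S/\hbar}\sum_{j\ge0}A_j\hbar^j,\qquad A_0>0.
\]
\end{enumerate}
In each case, $\mu_0^\pm$ are distinct and algebraically simple for $h$ small.
\end{theorem}

The upper logarithmic density of $\mathcal E\subset(0,1)$ is $\limsup_{t\to0}|\log t|^{-1}\int_{\mathcal E\cap(t,1)}dh/h$.

\begin{theorem}[Arbitrary smooth potentials]\label{thm:smooth}
Assume only {\rm(H)}.
\begin{enumerate}[\rm(i)]
\item For every $\alpha$ and every $\varepsilon>0$, there are $c,C>0$ such that
\[
c\,\gap_0\Big(\frac h{\cos(\alpha/2)}\Big)\le|\gap_\alpha(h)|\le C\gap_0\Big(\frac h{\cos(\alpha/2)}\Big).
\]
The upper bound holds for all small $h$, and the lower bound outside a set of upper logarithmic density at most $\varepsilon$.
\item For every $\alpha$, there is a set $\mathcal E_\alpha$ with $|\mathcal E_\alpha\cap(0,t)|=\Oh(t^\infty)$ such that
\begin{equation}\label{eq:law}
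\lim_{h\to0,\ h\notin\mathcal E_\alpha}h\log|\gap_\alpha(h)|=-S\cos(\alpha/2).
\end{equation}
\item For all $\alpha$ outside a set of Hausdorff dimension zero, \eqref{eq:law} holds with $\mathcal E_\alpha=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Collapse]\label{thm:collapse}
Let $d\ge2$ and let $\mathcal A\subset(-\pi,\pi)\setminus\{0\}$ be countable. There is a potential satisfying {\rm(H)}, with exactly one minimal geodesic between the wells, such that for every $\alpha\in\mathcal A$,
\[
\gap_\alpha(h)=0\quad\text{along a sequence }h\to0.
\]
If $\mathcal A$ is dense, then $\liminf_{h\to0}h\log|\gap_\alpha(h)|=-\infty$ for a residual set of $\alpha$.
\end{theorem}

\begin{remark}[Comments on the results]\
\begin{enumerate}[\rm(i)]
\item The main theorem of \cite{AFHR} is the term $n=j=0$ of Corollary \ref{cor:1d}. In the arXiv version of that paper, the integral in the constant has the factor $-2$ instead of $-1$. This appears to be a misprint. The factor $-1$ is the one obtained by squaring their WKB amplitude, and for $V=(1-x^2)^2$, $\alpha=0$, it gives the classical value $16\sqrt{2h/\pi}\,e^{-4/(3h)}$.
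\item By Theorem \ref{thm:collapse}, smoothness cannot replace analyticity in Theorem \ref{thm:nocollapse}(ii), and the exceptional sets in Theorem \ref{thm:smooth} cannot be removed. The conditions $d\ge2$ and $\alpha\neq0$ in Theorem \ref{thm:collapse} are both necessary.
\item We do not treat the splitting of non-simple levels, nor a phase $\alpha$ depending on $x$. For the latter when $d=1$, see the remarks following the main theorem of \cite{AFHR}.
\end{enumerate}
\end{remark}

\subsection{Context and motivation}

For $\alpha=0$, Theorems \ref{thm:formula} and \ref{thm:nocollapse}(iii) and Corollary \ref{cor:1d} belong to the classical theory \cite{Ha80,HS84,DS}; see also \cite{KR} for manifolds of minimal geodesics. In that case the lower bound on the gap comes from positivity, which is lost for $\alpha\ne0$.

For $\alpha\neq0$, the closest work is \cite{AFHR}. Polynomial potentials on the line can also be treated, with a complex parameter, by the exact WKB method \cite{DDP}. In any dimension, Arnaiz, Bony and Michel \cite{ABM} determine to leading order the leftmost eigenvalues of $-h^2\Delta+iV$, without addressing exponentially small splittings. We know of no earlier tunneling formula for $\mathscr L(h)$ with $\alpha\neq0$ and $d\ge2$.

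Theorems \ref{thm:smooth} and \ref{thm:collapse} have selfadjoint, magnetic relatives. Magnetic phases can cancel the tunneling amplitude \cite{HS87,FSW1}, even for one fixed potential and infinitely many couplings \cite{BFGHSW}. Fefferman, Shapiro and Weinstein \cite{FSW2} obtain lower bounds for most couplings by continuing the splitting to a complex sector and controlling its zeros. We borrow this idea for Theorem \ref{thm:smooth}. Here the normalized gap is polynomially bounded in the sector, which is why we reach the sharp rate.

\subsection{Outline of the proofs}

We regard $\lambda=1/\hbar$ as a variable in the right half-plane.
\begin{itemize}
\item[---] In Section \ref{sec:elliptic}, we conjugate by a complex weight. The real part of the resulting form is the selfadjoint Agmon form times $\cos(\alpha/2)$. This is a version in any dimension of the elliptic estimate of \cite{AFHR}.
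\item[---] Section \ref{sec:resolvent} bounds the resolvent by a compactness argument. The ranks of the Riesz projectors are read off from real $\lambda$.
\item[---] Section \ref{sec:wkb} compares the even and odd eigenfunctions directly with WKB quasimodes. No simple-well operator is needed.
\item[---] In Section \ref{sec:gap}, the gap is written as a flux through $\Sigma$, as in \cite{HS84}. Its leading term is the Laplace transform of a positive measure, which leads to Theorems \ref{thm:nocollapse} and \ref{thm:smooth}.
\item[---] Section \ref{sec:collapse} exploits paths of length $S+\Oh(h)$, which carry different phases. We make them cancel at infinitely many scales.
\end{itemize}

\subsection{Notation}

We write $\lambda=\Lambda e^{i\theta}$ with $|\theta|\le\theta_0$, where $\theta_0<\pi/2$ is fixed but arbitrary and $\Lambda$ is large. All estimates are uniform in this region. The norm of $L^2(\R^d)$ is $\|\cdot\|$. Let $H=H(\lambda)=-\lambda^{-1}\Delta+\lambda V$ be the m-sectorial operator associated with the closed form
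\[
\lambda^{-1}\int\nabla u\cdot\nabla\bar v+\lambda\int Vu\bar v\qquad\text{on } Q=\{u\in H^1(\R^d):\sqrt Vu\in L^2\}.
\]
Then $\mathscr L(h)=e^{i\alpha}\hbar H(1/\hbar)$ and $H(\lambda)^*=H(\bar\lambda)$. Moreover $H(\lambda)$ is a holomorphic family of type (B) on $\Re\lambda>0$ \cite[Ch.~VII]{Kato}. In Sections \ref{sec:elliptic}--\ref{sec:gap} and Appendix \ref{app:wkb}, $y$ denotes orthonormal coordinates centered at $x_\ell$ in which $V=\sum\omega_j^2y_j^2+\Oh(|y|^3)$.

\section{A weighted elliptic estimate}\label{sec:elliptic}

Assumption (H) gives
\begin{equation}\label{eq:Vlower}
V(x)\ge c\min\big(1,\dist(x,\{x_\ell,x_r\})^2\big).
\end{equation}
We define the locally Lipschitz functions
\[
\rho=\tfrac12(\varphi_\ell-\varphi_r),\qquad \Psi=\tfrac S2-|\rho|.
\]
The function $\Psi$ is even, and $|\nabla\Psi|^2=|\nabla\rho|^2\le V$ almost everywhere. We have
\begin{equation}\label{eq:Psi}
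0\le\Psi\le\tfrac S2,\qquad \varphi_\ell-\Psi=\tfrac12F+\rho+|\rho|\ge0,\qquad \Psi\le C_0V.
\end{equation}
The first bound is the triangle inequality. The last follows from the other two, \eqref{eq:Vlower} and $\varphi_\ell=\Oh(|y|^2)$. We set
\[
\|u\|_\Psi=\|e^{\lambda\Psi}(1+V)^{1/2}u\|+\|e^{\lambda\Psi}\nabla u\|.
\]

\begin{proposition}\label{prop:agmon}
Given $R>0$, there are $M,C$ such that, for $\Lambda\ge1$, $|z|\le R$ and $u\in\dom H$,
\[
\|u\|_\Psi\le C\Lambda^M\big(\|e^{\lambda\Psi}(H-z)u\|+\|u\|\big).
\]
\end{proposition}

\begin{proof}
We use a logarithmic correction of the weight, as in \cite{HS84}. Let
\[
\Phi=\Psi-\frac K\Lambda\log\Big(1+\frac{\Lambda\Psi}K\Big),\qquad K=\frac{4C_0(R+1)}{\cos\theta_0}.
\]
Then $0\le\Phi\le\Psi$ and $\nabla\Phi=\big(1-\frac K{K+\Lambda\Psi}\big)\nabla\Psi$, so that
\[
U:=\Lambda(V-|\nabla\Phi|^2)\ge\frac{K\Lambda V}{K+\Lambda\Psi}.
\]
The functions $v=e^{\lambda\Phi}u$ and $e^{\bar\lambda\Phi}v$ belong to $Q$, and
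\[
\nabla u\cdot\nabla\big(\overline{e^{\bar\lambda\Phi}v}\big)=|\nabla v|^2-\lambda^2|\nabla\Phi|^2|v|^2+\lambda\nabla\Phi\cdot(\bar v\nabla v-v\nabla\bar v).
\]
After division by $\lambda$, the last term is purely imaginary. Therefore
\begin{equation}\label{eq:identity}
\cos\theta\Big(\Lambda^{-1}\|\nabla v\|^2+\int U|v|^2\Big)=\Re\langle e^{\lambda\Phi}Hu,v\rangle\le\|e^{\lambda\Psi}(H-z)u\|^2+(R+1)\|v\|^2.
\end{equation}
By \eqref{eq:Psi}, $U\ge K/(2C_0)$ where $C_0\Lambda V\ge K$, and $\Lambda\Phi\le K$ elsewhere. Hence
\[
\|v\|^2\le\frac{2C_0}K\int U|v|^2+e^{2K}\|u\|^2.
\]
The choice of $K$ allows us to absorb this integral in \eqref{eq:identity}. Since $\Psi\le S/2$, we also have $U\ge cV$. We obtain
\[
\Lambda^{-1}\|\nabla v\|^2+\|(1+V)^{1/2}v\|^2\le C\big(\|e^{\lambda\Psi}(H-z)u\|^2+\|u\|^2\big).
\]
To conclude, use $e^{\lambda\Phi}\nabla u=\nabla v-\lambda v\nabla\Phi$ and $|e^{\lambda(\Psi-\Phi)}|\le C\Lambda^K$.
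\end{proof}

\section{Resolvent of the double-well operator}\label{sec:resolvent}

\begin{proposition}\label{prop:resolvent}
Let $\mathcal K\subset\C\setminus\{e_\gamma:\gamma\in\N^d\}$ be compact. For $\Lambda$ large and $z\in\mathcal K$, the operator $H-z$ is invertible and $\|(H-z)^{-1}\|\le C$.
\end{proposition}

\begin{proof}
Since $H(\lambda)^*=H(\bar\lambda)$, it suffices to prove $\|u\|\le C\|(H-z)u\|$. If this fails, there are sequences with $\Lambda_n\to\infty$, $\theta_n\to\theta$, $z_n\to z\in\mathcal K$, $\|u_n\|=1$ and $(H(\lambda_n)-z_n)u_n\to0$. The real part of the form gives
\[
\Lambda_n^{-1}\|\nabla u_n\|^2+\Lambda_n\int V|u_n|^2\le C.
\]
By \eqref{eq:Vlower}, for $L$ large, at least half of the mass of $u_n$ lies within distance $L\Lambda_n^{-1/2}$ of the wells. By symmetry and after extraction, we may assume that a quarter of it lies near $x_\ell$.

The functions $\Lambda_n^{-d/4}u_n(x_\ell+\Lambda_n^{-1/2}y)$ are bounded in $H^1$. A subsequence converges in $L^2_{\rm loc}$ to some $v\in L^2\setminus\{0\}$, which satisfies
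\[
\Big(-e^{-i\theta}\Delta+e^{i\theta}\sum\omega_j^2y_j^2\Big)v=zv.
\]
This operator has the dilated Hermite functions $\psi_\gamma$ as Schwartz eigenfunctions, with eigenvalues $e_\gamma$. Since $z\ne e_\gamma$, we get $\int v\psi_\gamma=0$ for all $\gamma$. But the $\psi_\gamma$ span all polynomial multiples of $\exp(-\frac12e^{i\theta}\sum\omega_jy_j^2)$, and these are dense in $L^2$. This is a contradiction.
\end{proof}

Fix a simple $\beta$, and let $2\delta$ be the distance from $e_\beta$ to the other levels. For $\Lambda$ large, the Riesz projector
\[
\Pi(\lambda)=\frac1{2\pi i}\oint_{|\zeta-e_\beta|=\delta}(\zeta-H)^{-1}d\zeta
\]
is well defined, holomorphic in $\lambda$ and uniformly bounded. It preserves parity.

\begin{corollary}\label{cor:riesz}
The rank of $\Pi$ is $2$. For $|z-e_\beta|\le\delta/2$ and $u\in\dom H$, we have $\|(1-\Pi)u\|\le C\|(H-z)u\|$.
\end{corollary}

\begin{proof}
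The rank of a continuous family of projections on a connected set is constant. For large real $\lambda$, it equals $2$ by the selfadjoint harmonic approximation \cite{Si83,HS84}. As in \cite[Appendix B]{AFHR}, the estimate follows from the identity
\[
(1-\Pi)u=\frac1{2\pi i}\oint(\zeta-z)^{-1}(H-\zeta)^{-1}(H-z)u\,d\zeta.\qedhere
\]
\end{proof}

\section{WKB approximation of the eigenfunctions}\label{sec:wkb}

\subsection{The phase and the amplitudes}

By \eqref{eq:Psi}, the set $\{\varphi_\ell=\Psi\}$ is the compact set $G_\ell=G\cap\{\rho\le0\}$. The next lemma is classical; we include its proof for completeness.

\begin{lemma}\label{lem:geometry}
There is an open set $\Omega\supset G_\ell$ on which $\varphi_\ell$ is smooth and $|\nabla\varphi_\ell|^2=V$. It is invariant under the forward flow of $-\nabla\varphi_\ell$, whose trajectories converge to $x_\ell$. If $V$ is analytic near $G$, then $\varphi_\ell$ is analytic near $G_\ell$.
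\end{lemma}

\begin{proof}
Near $x_\ell$, the graph of $\nabla\varphi_\ell$ is the unstable manifold of $(x_\ell,0)$ for the Hamiltonian $|\xi|^2-V$; see \cite{HS84} or \cite[Ch.~3 and 6]{DS}. Thus $\varphi_\ell$ is smooth there, analytic if $V$ is, and $\varphi_\ell=\frac12\sum\omega_jy_j^2+\Oh(|y|^3)$.

For small $\epsilon$, the set $\Gamma=\{\varphi_\ell=\epsilon\}$ is a smooth sphere. Modify $V$ outside $\{\epsilon/2\le\varphi_\ell\le3S/4\}$ so that $V\,dx^2$ becomes a complete Riemannian metric. On $\{\epsilon\le\varphi_\ell<3S/4\}$, the distance to $\Gamma$ is $\varphi_\ell-\epsilon$. Let $\Omega$ be the set $\{\varphi_\ell<3S/4\}$ with the exterior cut locus of $\Gamma$ removed. Openness, smoothness and invariance are standard properties of the cut locus.

Let $x\in G_\ell$ with $\varphi_\ell(x)>\epsilon$. For small $t>0$, there is a point $x'$ at distance $t$ from $x$ with $\varphi_r(x')=\varphi_r(x)-t$. Then $\varphi_\ell(x')\ge S-\varphi_r(x')=\varphi_\ell(x)+t$. A minimal geodesic from $\Gamma$ to $x$ thus remains minimal beyond $x$, so $x\in\Omega$. This geodesic lies in $G$. If $V$ is analytic near $G$, the normal exponential map of $\Gamma$ is an analytic local diffeomorphism along it, which gives the last assertion.
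\end{proof}

On $G\cap\Sigma=G_\ell\cap\sigma G_\ell$, the function $F$ is smooth and minimal. Hence $\nabla\rho=\nabla\varphi_\ell\ne0$ there. We can therefore fix $\chi\in C_c^\infty(\Omega,[0,1])$ such that
\begin{equation}\label{eq:chi}
\chi=1\text{ near }G_\ell,\qquad \nabla\rho\ne0\text{ on }\supp\chi\cap\sigma(\supp\chi).
\end{equation}

In $\Omega$ we have
\[
e^{\lambda\varphi_\ell}He^{-\lambda\varphi_\ell}=T-\lambda^{-1}\Delta,\qquad T=2\nabla\varphi_\ell\cdot\nabla+\Delta\varphi_\ell.
\]
The following standard statement is proved in Appendix \ref{app:wkb}.

\begin{proposition}\label{prop:formal}
There are real numbers $E_j$, with $E_0=e_\beta$, and real functions $a_j\in C^\infty(\Omega)$ such that
\begin{equation}\label{eq:transport}
(T-e_\beta)a_j=\Delta a_{j-1}+\sum_{k=1}^jE_ka_{j-k}\quad(j\ge0,\ a_{-1}=0),
\end{equation}
and $a_0=y^\beta+\Oh(|y|^{|\beta|+1})$. If $\beta=0$, then $a_0>0$. For $N\ge|\beta|$, let
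\[
w_\ell=\chi e^{-\lambda\varphi_\ell}\sum_{j\le N}\lambda^{-j}a_j,\qquad E^{[N]}=\sum_{j\le N}\lambda^{-j}E_j.
\]
Then $\lambda^{d/2+|\beta|}\int w_\ell^2$ has an asymptotic expansion in powers of $\lambda^{-1}$. Each coefficient is real, and independent of $N$ for $N$ large. The first one is
\[
n_\beta=\prod_{j=1}^d\frac{\beta_j!}{(2\omega_j)^{\beta_j}}\sqrt{\frac\pi{\omega_j}}.
\]
\end{proposition}

\subsection{Comparison with the eigenfunctions}

Set $w_r=w_\ell\circ\sigma$ and $w_\pm=w_\ell\pm w_r$. From now on, $M$ denotes an exponent which may increase from line to line but \emph{does not depend on $N$}.

By \eqref{eq:Psi} and \eqref{eq:chi}, $\varphi_\ell\ge\Psi$ everywhere and $\varphi_\ell\ge\Psi+c$ on $\supp\nabla\chi$. Together with \eqref{eq:transport}, this gives
\begin{equation}\label{eq:quasi}
\|w_\ell\|_\Psi\le C\Lambda,\qquad \|e^{\lambda\Psi}(H-E^{[N]})w_\ell\|\le C\Lambda^{-N}.
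\end{equation}
The same bounds hold for $w_r$.

\begin{proposition}\label{prop:approx}
For $N$ and $\Lambda$ large, $u_\pm=\Pi w_\pm$ are an even and an odd eigenfunction of $H$, which span the range of $\Pi$. Their eigenvalues $E_\pm(\lambda)$ are holomorphic, and
\[
|E_\pm-E^{[N]}|+\|u_\pm-w_\pm\|_\Psi\le C\Lambda^{M-N}.
\]
\end{proposition}

\begin{proof}
Since $|w_\ell w_r|\le Ce^{-S\Re\lambda}$, Proposition \ref{prop:formal} gives $\|w_\pm\|^2\ge|\int w_\pm^2|\ge c\Lambda^{-d/2-|\beta|}$. By Corollary \ref{cor:riesz} and \eqref{eq:quasi}, $\|u_\pm-w_\pm\|\le C\Lambda^{-N}$. Hence $\|u_\pm\|\geq c\Lambda^{-M}$ for $N$ large.

It follows that $\Pi$ has rank one on each parity subspace. Thus $u_\pm$ are eigenfunctions, and $E_\pm$ are holomorphic. The bound on $E_\pm-E^{[N]}$ follows from
\[
(E_\pm-E^{[N]})u_\pm=\Pi(H-E^{[N]})w_\pm.
\]
Finally, apply Proposition \ref{prop:agmon} to
\[
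(H-E_\pm)(u_\pm-w_\pm)=(E_\pm-E^{[N]})w_\pm-(H-E^{[N]})w_\pm.\qedhere
\]
\end{proof}

\section{The spectral gap}\label{sec:gap}

\subsection{Proof of Theorem \ref{thm:formula}}

We have $\mu_\beta^\pm=e^{i\alpha}\hbar E_\pm(1/\hbar)$. The assertions on the location of the spectrum follow from Propositions \ref{prop:resolvent} and \ref{prop:approx}. It remains to compute $E_--E_+$.

Let $\psi=\max(-1,\min(1,\Lambda\rho))$. Its gradient satisfies $|\nabla\psi|\le\Lambda\sqrt V$ and is supported in the slab $\mathcal S=\{|\rho|\le1/\Lambda\}$. In particular $\psi u_\pm\in Q$. Test the equation for $u_\mp$ against $\psi u_\pm$, without complex conjugation, and subtract:
\begin{equation}\label{eq:green}
(E_--E_+)\int\psi u_+u_-=\lambda^{-1}\int\nabla\psi\cdot(u_+\nabla u_--u_-\nabla u_+).
\end{equation}
The function $\psi$ is odd and equals $-1$ on a fixed neighborhood of $x_\ell$. So Proposition \ref{prop:approx} gives
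\[
\int\psi u_+u_-=-2\int w_\ell^2+\Oh(\Lambda^{M-N}).
\]

On $\mathcal S$ we have $|e^{-2\lambda\Psi}|\le e^2e^{-S\Re\lambda}$. By Proposition \ref{prop:approx} and \eqref{eq:quasi}, we may replace $u_\pm$ by $w_\pm$ on the right of \eqref{eq:green}, with an error $\Oh(\Lambda^{M-N}e^{-S\Re\lambda})$. The right-hand side then becomes
\[
-2\lambda^{-1}\int\nabla\psi\cdot J=2\lambda^{-1}\int\psi\dv J,\qquad J=w_\ell\nabla w_r-w_r\nabla w_\ell.
\]
Now
\[
\dv J=\lambda\big(w_r(H-E^{[N]})w_\ell-w_\ell(H-E^{[N]})w_r\big).
\]
By \eqref{eq:quasi}, its $L^1(\mathcal S)$ norm is $\Oh(\Lambda^{M-N}e^{-S\Re\lambda})$. We may thus replace $\psi$ by $\sgn\rho$. By \eqref{eq:chi}, $\Sigma$ is smooth near $\supp J$, with unit normal $\mathbf n=\nabla\rho/|\nabla\rho|$, and
\[
\int\sgn\rho\,\dv J=-2\int_\Sigma J\cdot\mathbf n\,d\nu.
\]
We have proved that
\begin{equation}\label{eq:flux}
(E_--E_+)\Big(\int w_\ell^2+\Oh(\Lambda^{M-N})\Big)=\frac2\lambda\int_\Sigma J\cdot\mathbf n\,d\nu+\Oh(\Lambda^{M-N}e^{-S\Re\lambda}).
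\end{equation}

Write $w_\ell=e^{-\lambda\varphi_\ell}A_\ell$ and $w_r=e^{-\lambda\varphi_r}A_r$. Then
\[
J=e^{-\lambda(S+F)}\big(2\lambda A_\ell A_r\nabla\rho+A_\ell\nabla A_r-A_r\nabla A_\ell\big).
\]
We insert this in \eqref{eq:flux} and divide by the expansion of $\int w_\ell^2$. Since $N$ is arbitrary, we obtain \eqref{eq:formula}, with
\begin{equation}\label{eq:b0}
b_0=\frac4{n_\beta}\,|\nabla\rho|\,(\chi a_0)\,\big((\chi a_0)\circ\sigma\big).
\end{equation}
For $\beta=0$, the sign of $b_0$ follows from $a_0>0$. \qed

\begin{proof}[Proof of Corollary \ref{cor:1d}]
Here $\Sigma=\{0\}$, $F(0)=0$ and $\rho'(0)=\sqrt{V(0)}$. On $(x_\ell,0]$, the solution of $(T-(2n+1)\omega)a_0=0$ equivalent to $(x-x_\ell)^n$ at $x_\ell$ is
\[
a_0(x)=\Big(\frac{\sqrt{V(x)}}\omega\Big)^n\exp\Big(-\frac{2n+1}2\int_{x_\ell}^x\frac{(\sqrt V)'-\omega}{\sqrt V}\Big).
\]
It remains to substitute this in \eqref{eq:b0}.
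\end{proof}

\subsection{Reduction to a Laplace transform}

In the rest of the paper, $\beta=0$. Put
\[
g(\lambda)=\lambda^{-d/2}e^{\lambda S}(E_--E_+),\qquad I(\lambda)=\int_\Sigma e^{-\lambda F}b_0\,d\nu,
\]
so that
\begin{equation}\label{eq:gapg}
\gap_\alpha(h)=e^{i\alpha}\hbar^{1-d/2}e^{-S/\hbar}g(1/\hbar).
\end{equation}
The function $I$ is positive and non-increasing on $\R_+$. Since $F$ vanishes at least to second order on $G\cap\Sigma$,
\begin{equation}\label{eq:I}
|I(\lambda)|\le I(\Re\lambda),\qquad ct^{-(d-1)/2}\le I(t)\le C\quad(t\ge1).
\end{equation}
Near $G\cap\Sigma$ we have $|b_j|\le C_jb_0$. The rest of $\Sigma$ gives an exponentially small contribution to \eqref{eq:formula}. Taking $N$ large in that formula and using \eqref{eq:I}, we find
\begin{equation}\label{eq:gI}
g(\lambda)=I(\lambda)+\Oh\big(\Lambda^{-1}I(\Re\lambda)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nocollapse}]
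(i) By \eqref{eq:gapg} and \eqref{eq:gI}, $\mathsf P(h)\sim h^{1-d/2}I(1/h)$. The hypothesis thus says that $I(\Lambda t)/I(\Lambda)\to t^{-\kappa}$ for all $t>0$, where $\kappa=p-1+d/2$.

By \eqref{eq:I}, the holomorphic functions $\zeta\mapsto I(\Lambda\zeta)/I(\Lambda)$ are then locally bounded in $\Re\zeta>0$ as $\Lambda\to\infty$. By Vitali's theorem, they converge to $\zeta^{-\kappa}$. Hence \eqref{eq:gI} gives $g(\Lambda e^{i\theta})\sim e^{-i\kappa\theta}I(\Lambda)$, which is the claim.

(ii) By Lemma \ref{lem:geometry}, $\Sigma$ and $F$ are analytic near $G\cap\Sigma$. We use the following consequence of resolution of singularities \cite[Ch.~7]{AGV}. If $F\ge0$ is analytic and $b\in C_c^\infty$, then $\int e^{-tF}b$ has an asymptotic expansion as $t\to+\infty$ in terms $t^{-\kappa}(\log t)^m$. Here $\kappa$ runs through finitely many arithmetic progressions of non-negative rationals, and $m$ through a finite subset of $\N$.

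By \eqref{eq:I}, the expansion of $I$ is not trivial. Its leading term is $\mathsf At^{-\kappa}(\log t)^m$ with $\mathsf A>0$ and $0\le\kappa\le(d-1)/2$. We conclude by (i).

(iii) The Morse--Bott lemma reduces the integrals in \eqref{eq:formula} to Gaussian integrals in $d-1-k$ variables. Their usual expansions are valid for $|\arg\lambda|\le\theta_0$, and $A_0>0$ because $b_0>0$ on $G\cap\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

For $\lambda=1/\hbar$ we have $1/\Re\lambda=h/\cos(\alpha/2)$. By \eqref{eq:gapg} and \eqref{eq:gI},
\begin{equation}\label{eq:ratio}
\frac{|\gap_\alpha(h)|}{\gap_0(h/\cos(\alpha/2))}\asymp\frac{|g(\lambda)|}{I(\Re\lambda)}\le2
\end{equation}
for small $h$. This is the upper bound in (i).

For the lower bounds, fix $\theta_0<\theta_1<\pi/2$ and let
\[
\mathcal D=\{\tfrac12<|\zeta|<4,\ |\arg\zeta|<\theta_1\},\qquad \mathcal K=\{1\le|\zeta|\le2,\ |\arg\zeta|\le\theta_0\}.
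\]
Choose $l\in\N$ with $\Re\zeta\ge2^{-l}$ on $\mathcal D$. For $j\ge j_0$ large, define
\[
f_j(\zeta)=\frac{g(2^j\zeta)}{2I(2^{j-l})},\qquad L_j=\log\frac{4I(2^{j-l})}{I(2^j)}\ge1.
\]
By \eqref{eq:gI}, applied with $\theta_1$, we have $|f_j|\le1$ on $\mathcal D$ and $|f_j(1)|\ge e^{-L_j}$. The sum of the $L_j$ telescopes, so \eqref{eq:I} gives
\begin{equation}\label{eq:sum}
\sum_{j_0\le j\le n}L_j\le C_1n.
\end{equation}
By Lemma \ref{lem:minmod}, there is a set $Z_j$ of at most $CL_j$ points such that, for $0<\eta<\frac12$,
\begin{equation}\label{eq:lower}
|g(2^j\zeta)|\ge\eta^{CL_j}I(2^j\Re\zeta)\qquad\text{if }\zeta\in\mathcal K,\ \dist(\zeta,Z_j)\ge\eta.
\end{equation}

(i) Let $\varepsilon<1/2$. By \eqref{eq:sum}, at most $\varepsilon n$ indices $j\le n$ satisfy $L_j>C_1/\varepsilon$. For the other indices, take $\eta=\varepsilon^2$. On a given ray, \eqref{eq:lower} gives $|g(\lambda)|\ge c_\varepsilon I(\Re\lambda)$, except for $\Lambda$ in a subset of $[2^j,2^{j+1}]$ of logarithmic measure at most $C\varepsilon$. The exceptional set has upper logarithmic density at most $C\varepsilon$, and we conclude by \eqref{eq:ratio}.

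(ii) Take $\eta_j=\exp(-2^{j/2})$. Since $L_j\le C_1j$, \eqref{eq:I} and \eqref{eq:lower} give
\[
\log|g(2^j\zeta)|=\Oh(j2^{j/2})=o(2^j)
\]
for $\zeta\in\mathcal K$ outside $\Oh(j)$ disks of radius $\eta_j$. On a given ray, these disks exclude a subset of $[2^{-j-1},2^{-j}]$ of measure $\Oh(j\eta_j)$ in the variable $h$. By \eqref{eq:gapg}, this proves (ii).

(iii) The angles $\theta\in[-\theta_0,\theta_0]$ whose ray meets one of these disks in $\mathcal K$ are covered by $\Oh(j)$ intervals of length $\Oh(\eta_j)$. We have $\sum_jj\eta_j^s<\infty$ for every $s>0$. Hence the set of angles for which this happens for infinitely many $j$ has Hausdorff dimension zero. Let $\theta_0\to\pi/2$ along a sequence to conclude. \qed

\section{Collapse of the gap}\label{sec:collapse}

In this section $d\ge2$, $x=(s,y)\in\R\times\R^{d-1}$ and $\sigma(s,y)=(-s,y)$. We first construct potentials for which $F|_\Sigma$ is prescribed. We then take it to be a smooth staircase.

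\subsection{A family of potentials}

Fix $q\in C^\infty(\R)$ such that
\[
q(s)=\tfrac12(s+2)^2\text{ for }s\le-\tfrac32,\qquad q'>0\text{ on }(-2,\infty),\qquad q'=1\text{ on }[-1,\infty).
\]
Fix $\eta\in C^\infty(\R,[0,1])$ equal to $1$ on $(-\infty,-\frac32]$ and to $0$ on $[-1,\infty)$. Let $f_0$ be a smooth function on $\R^{d-1}$, radial and non-decreasing in $|y|$, which vanishes exactly on $\{|y|\le1\}$ and equals $|y|^2/2$ for $|y|\ge2$.

Given constants $(C_j)_{j\ge0}$, let $\mathcal F$ be the set of functions $f=f_0+\tilde f$ such that:
\begin{itemize}
\item[---] $\tilde f$ is smooth, radial, non-decreasing in $|y|$ and constant for $|y|\ge1$;
\item[---] $\tilde f$ vanishes to infinite order at $0$, and $\|\tilde f\|_{C^j}\le C_j$ for all $j$.
\end{itemize}
This set is compact in the $C^\infty$ topology. For $f\in\mathcal F$, put
\[
\varphi(s,y)=q(s)+\eta(s)\frac{|y|^2}2+(1-\eta(s))f(y),\qquad V_f(s,y)=|\nabla\varphi|^2(-|s|,y).
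\]
For $|s|\le1$ we have $\varphi=q(0)+s+f(y)$ and $V_f=1+|\nabla f(y)|^2$. Hence $V_f$ is smooth, and $V_f=|\nabla\varphi|^2$ on $\{s\le1\}$. We write $g_f$ for the function $g$ associated with $V_f$.

\begin{lemma}\label{lem:family}
The potential $V_f$ satisfies {\rm(H)}. If $f>0$ on $\R^{d-1}\setminus\{0\}$, it has only one minimal geodesic between the wells.

For each $\theta_0$ and for $\Lambda$ large, uniformly in $f\in\mathcal F$, the number $g_f(\lambda)$ is defined, depends continuously on $f$, and satisfies
\begin{equation}\label{eq:gf}
g_f(\lambda)=\int_{\R^{d-1}}e^{-2\lambda f(y)}b_f(y)\,dy+\Oh(\Lambda^{-1}).
\end{equation}
The functions $b_f$ are bounded in $C^1$ and supported in a fixed ball $B$. The value $b_f(0)=b_*>0$ does not depend on $f$.
\end{lemma}

\begin{proof}
\emph{The wells.} If $\eta(s)>0$ and $y\ne0$, then $y\cdot\nabla_y\varphi>0$. If $\eta(s)=0$ or $y=0$, then $\partial_s\varphi=q'(s)$. So $x_\ell=(-2,0)$ is the only critical point of $\varphi$. Moreover $V_f=|x-x_\ell|^2$ for $s\le-\frac32$, and $V_f\ge|y|^2$ for $|y|\ge2$. Thus (H) holds. By compactness of $\mathcal F$, \eqref{eq:Vlower} holds uniformly.

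\emph{The distances.} The sets $\Omega=\{\varphi<q(0)+1\}$ are uniformly bounded and contained in $\{s<1\}$. The gradient lines of $\varphi$ join each $x\in\Omega$ to $x_\ell$, with length $\varphi(x)$. Any other path in $\Omega$ is at least as long, and a path from $x_\ell$ that leaves $\Omega$ has length at least $q(0)+1$. Hence $\varphi_\ell=\varphi$ on $\Omega$, and $\varphi_\ell\ge q(0)+1$ elsewhere.

Every path between the wells crosses $\{s=0\}$, where $\varphi_\ell=\varphi_r\ge q(0)$. The segment of the axis has length $2q(0)$, so $S=2q(0)$. On $\Omega\cap\sigma\Omega$ we find
\[
\rho=s,\qquad F=2f(y).
\]
If $f$ vanishes only at $0$, every minimal geodesic passes through the origin and follows gradient lines. It is therefore this segment.

\emph{Uniformity.} The set $\Omega$ has the properties listed in Lemma \ref{lem:geometry}. Take $\chi=\chi_0(\varphi)$, where $\chi_0=1$ on $(-\infty,q(0)+\frac14]$ and $\chi_0=0$ on $[q(0)+\frac12,\infty)$. Then \eqref{eq:chi} holds with $|\nabla\rho|=1$, and $\varphi_\ell-\Psi\ge\frac14$ on $\supp\nabla\chi$.

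Near $x_\ell$, the phase, the amplitudes $a_j$ and the numbers $E_j$ do not depend on $f$. Elsewhere on $\supp\chi$, the $a_j$ are obtained by integrating \eqref{eq:transport} along the flow for a uniformly bounded time. So they are uniformly bounded with all their derivatives.

The constants in Sections \ref{sec:elliptic} and \ref{sec:wkb} and in the proof of Theorem \ref{thm:formula} depend only on these data, on \eqref{eq:Vlower} and on Proposition \ref{prop:resolvent}. The proof of that proposition is unchanged if $f$ varies with $n$, since $V_f$ is fixed near the wells. The rank in Corollary \ref{cor:riesz} is determined for each $f$ by letting $\lambda\to+\infty$. Hence \eqref{eq:formula} is uniform in $f$, and the case $N=1$ is \eqref{eq:gf}.

On the axis, $\nabla\varphi$ and $\Delta\varphi$ do not depend on $f$. Therefore neither do $a_0(0)$ and $b_f(0)$. Finally, for $f_1,f_2\in\mathcal F$, we have $\|V_{f_1}-V_{f_2}\|_\infty\le C\|f_1-f_2\|_{C^1}$. So the eigenvalues $E_\pm$, which are simple in their parity subspaces, depend continuously on $f$.
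\end{proof}

\subsection{Cancellation at one scale}

\begin{lemma}\label{lem:profile}
Let $\theta\in(0,\pi/2)$. There are $\epsilon,\bar u\in(0,1)$ with the following property. For each $u_0\in(0,\bar u)$, there is a continuous family $z\mapsto P_z\in C^\infty(\R)$, $z\in\C$, $|z|\le\epsilon$, such that each $P_z$ is non-decreasing, vanishes exactly on $(-\infty,u_0]$, is constant on $[1,\infty)$, and satisfies
\[
\Big|\int_0^1\exp\big(-e^{i\theta}P_z(u)\big)\,du-z\Big|\le\frac\epsilon2.
\]
\end{lemma}

\begin{proof}
For the step function $\tau\mathbf 1_{u>m}$, the integral equals $\Theta(m,\tau)=m+(1-m)\exp(-\tau e^{i\theta})$. This vanishes at
\[
\tau_*=\frac\pi{\sin\theta},\qquad m_*=\frac1{1+e^{\pi\cot\theta}}\in(0,\tfrac12).
\]
At this point, $\partial_m\Theta=1+e^{-\pi\cot\theta}$ and $\partial_\tau\Theta=m_*e^{i\theta}$ are linearly independent over $\R$. So $\Theta$ has a continuous local inverse $z\mapsto(m(z),\tau(z))$ on a disk $|z|\le\epsilon$, with $m_*/2<m(z)<3/4$ and $\tau(z)>0$. Put $\bar u=m_*/2$.

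Let $\vartheta$ be smooth and non-decreasing, vanishing exactly on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. For small $t>0$, the functions
\[
P_z(u)=\tau(z)\,\vartheta\Big(\frac{u-m(z)}t\Big)+t\,\vartheta\Big(\frac{u-u_0}t\Big)
\]
have the required properties, because the integral differs from $z$ by $\Oh(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:collapse}}

We have $\gap_{-\alpha}=\overline{\gap_\alpha}$, so we may assume $\emptyset\neq\mathcal A\subset(0,\pi)$. Let $(\theta_k)_{k\ge1}$ list the numbers $\alpha/2$, $\alpha\in\mathcal A$, each of them infinitely often. Let $\epsilon_k,\bar u_k$ be given by Lemma \ref{lem:profile} for $\theta_k$.

\emph{The steps.} Choose $1=v_1>v_2>\cdots>0$ such that
\[
v_{k+1}/v_k<\bar u_k\quad(k\ge1),\qquad v_k^{1/(d-1)}\le\epsilon_k/k\quad(k\ge2).
\]
Let $B_k=\{|y|^{d-1}\le v_k\}$. Let $P_{k,z}$ be the profile associated with $\theta_k$ and $u_0=v_{k+1}/v_k$, and put
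\[
\phi_{k,z}(y)=\tfrac12P_{k,z}\big(|y|^{d-1}/v_k\big).
\]
This function is smooth, vanishes exactly on $B_{k+1}$ and is constant outside $B_k$. We define $\mathcal F$ with the constants $C_j=1+\sum_{k<j}\sup_z\|\phi_{k,z}\|_{C^j}$.

\emph{The scales.} We now choose $\Lambda_k\ge k$ inductively, and set $\lambda_k=\Lambda_ke^{i\theta_k}$. We take $\Lambda_k$ so large that:
\begin{enumerate}[\rm(a)]
\item $\Lambda_k^{-1}\sup_z\|\phi_{k,z}\|_{C^k}$ is at most $2^{-k}$, and at most $2^{-k}\epsilon_j/(j\Lambda_j)$ for each $j<k$;
\item for all $f\in\mathcal F$, Lemma \ref{lem:family} applies at $\lambda_k$, with a remainder at most $v_k\epsilon_k/k$ in \eqref{eq:gf};
\item if $k\ge2$,
\[
\int_{B\setminus B_k}\exp\Big(-\frac{2\Re\lambda_k}{\Lambda_{k-1}}\min_z\phi_{k-1,z}(y)\Big)dy\le\frac{v_k\epsilon_k}k.
\]
\end{enumerate}
Condition (c) can be met by dominated convergence, since $\min_z\phi_{k-1,z}>0$ outside $B_k$.

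For $\mathbf z=(z_k)$ in $\mathcal Z=\prod_k\overline{D(0,\epsilon_k)}$, set
\[
f_{\mathbf z}=f_0+\sum_{k\ge1}\Lambda_k^{-1}\phi_{k,z_k}.
\]
By (a), $f_{\mathbf z}$ belongs to $\mathcal F$ and depends continuously on $\mathbf z$ in the product topology. It is positive on $\R^{d-1}\setminus\{0\}$.

\emph{The gap at $\lambda_k$.} Let $k\ge2$ and apply \eqref{eq:gf} to $f_{\mathbf z}$. By (b) and (c), the remainder and the integral over $B\setminus B_k$ are both $\Oh(v_k\epsilon_k/k)$.

On $B_k$, the function $f_0$ and the terms of index $j<k$ vanish. By (a), the terms of index $j>k$ contribute at most $\epsilon_k/k$ to $2\Lambda_kf_{\mathbf z}$. Also $b_{f_{\mathbf z}}=b_*+\Oh(\epsilon_k/k)$ on $B_k$. The change of variable $u=|y|^{d-1}/v_k$ now gives
\[
Y_k(\mathbf z):=\frac{g_{f_{\mathbf z}}(\lambda_k)}{b_*|B_k|}=\int_0^1\exp\big(-e^{i\theta_k}P_{k,z_k}(u)\big)\,du+\Oh(\epsilon_k/k),
\]
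with a constant independent of $k$ and $\mathbf z$. By Lemma \ref{lem:profile}, there is $k_0$ such that
\[
|z_k-Y_k(\mathbf z)|\le\epsilon_k\qquad(k\ge k_0,\ \mathbf z\in\mathcal Z).
\]

\emph{Conclusion.} Consider the map whose $k$-th component is $z_k-Y_k(\mathbf z)$ for $k\ge k_0$, and $0$ for $k<k_0$. It is continuous and sends the compact convex set $\mathcal Z$ into itself. By the Schauder--Tychonoff theorem, it has a fixed point $\mathbf z$. For $V=V_{f_{\mathbf z}}$ we then have $g(\lambda_k)=0$, that is,
\[
\gap_{2\theta_k}(1/\Lambda_k)=0\qquad\text{for all }k\ge k_0.
\]

Suppose finally that the original set $\mathcal A$ is dense. Fix a compact interval of $(-\pi,\pi)$ and let $n$ be large. The set of $\alpha$ in this interval such that $|\gap_\alpha(h)|<e^{-n/h}$ for some $h<1/n$ is relatively open and dense. The intersection of these sets over $n$ is residual. \qed

\appendix

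\section{Construction of the WKB amplitudes}\label{app:wkb}

We prove Proposition \ref{prop:formal}, following \cite[Ch.~3]{DS}.

On Taylor series at $x_\ell$, we have $Ty^\gamma=e_\gamma y^\gamma+\Oh(|y|^{|\gamma|+1})$. Since $\beta$ is simple, we can solve degree by degree. This gives a formal solution $a_0=y^\beta+\Oh(|y|^{|\beta|+1})$ of $(T-e_\beta)a_0=0$. Likewise, for any formal series $f$, there is a unique number $E$ and a unique series $a$ without term in $y^\beta$ such that
\[
(T-e_\beta)a=f+Ea_0.
\]
If $f=\Oh(|y|^m)$ with $m\le|\beta|$, then $a=\Oh(|y|^m)$.

By Borel's lemma, it remains to solve $(T-e_\beta)a=f$ in $\Omega$ when $f$ vanishes to infinite order at $x_\ell$. Let $X_t$ be the flow of $2\nabla\varphi_\ell$. A solution is
\[
a=\int_{-\infty}^0\exp\Big(-\int_t^0(\Delta\varphi_\ell-e_\beta)\circ X_{t'}\,dt'\Big)\,f\circ X_t\,dt.
\]
As $t\to-\infty$, $X_t$ tends to $x_\ell$ exponentially fast and its derivatives grow at most exponentially. So the integral converges in $C^\infty(\Omega)$, and $a$ also vanishes to infinite order at $x_\ell$. This solves \eqref{eq:transport}. For $\beta=0$, the function $a_0$ is positive near $x_\ell$ and satisfies a homogeneous linear equation along each trajectory. Hence $a_0>0$.

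By induction, $a_j=\Oh(|y|^{|\beta|-2j})$ for $2j\le|\beta|$. Let $p_j$ be its homogeneous part of degree $|\beta|-2j$, and let $T_0=\sum_i(2\omega_iy_i\partial_{y_i}+\omega_i)$. Then $p_0=y^\beta$ and $(T_0-e_\beta)p_j=\Delta p_{j-1}$. So $\sum_j\lambda^{-j}p_j$ is the product of the monic Hermite polynomials of degrees $\beta_i$ for the weights $e^{-\lambda\omega_iy_i^2}$. The integral of its square against the product of these weights is $n_\beta\lambda^{-d/2-|\beta|}$.

Laplace's method, which is valid for $|\theta|\le\theta_0$ by the Morse lemma, expands $\lambda^{d/2}\int w_\ell^2$ in integer powers of $\lambda^{-1}$. The scaling $y\mapsto\Lambda^{-1/2}y$ shows that the leading term is the one just computed. \qed

\section{A minimum modulus estimate}

\begin{lemma}\label{lem:minmod}
Let $\mathcal D\ni1$ be a bounded simply connected domain, and let $\mathcal K\subset\mathcal D$ be compact. There is $C$ with the following property. If $f$ is holomorphic on $\mathcal D$, $|f|\le1$ and $|f(1)|\ge e^{-L}$ with $L\ge1$, then there is a set $Z$ of at most $CL$ points such that
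\[
|f(\zeta)|\ge\eta^{CL}\qquad\text{for }0<\eta<\tfrac12,\ \zeta\in\mathcal K,\ \dist(\zeta,Z)\ge\eta.
\]
\end{lemma}

\begin{proof}
A conformal map is bi-Lipschitz on compact sets. We may therefore assume that $\mathcal D$ is the unit disk, that the base point is $0$, and that $\mathcal K=\{|\zeta|\le t\}$. Fix $t<t'<1$ and let $Z$ be the set of zeros of $f$ in $|\zeta|\le t'$. By Jensen's formula, there are at most $L/\log(1/t')$ of them, counted with multiplicity.

Let $\mathcal B$ be their Blaschke product. The function $-\log|f/\mathcal B|$ is non-negative and harmonic in $|\zeta|<t'$, and it is at most $L$ at the origin. By Harnack's inequality, it is at most $CL$ on $\mathcal K$. Each factor of $\mathcal B$ has modulus at least $\eta/2$ when $\dist(\zeta,Z)\ge\eta$, which gives the result.
\end{proof}

\end{document}
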